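\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{dfn}{Definition}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ret}{\mathrm{ret}}
\newcommand{\adv}{\mathrm{adv}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{On Noether's Identity and Covariant Poisson Brackets \\
       in Classical Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Classical field theory offers two covariant Poisson brackets: the
multisymplectic bracket, an algebraic operation on hamiltonian forms, and the
Peierls\,--\,De\,Witt bracket, which is built from Green functions.
Forger and Salles showed that integration over a Cauchy surface takes the
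first into the second. Their proof passes through the symplectic form on the
space of solutions and relies on the theorem that the causal Green function
inverts this form. Here we give a direct proof that needs neither: Noether's
identity is differentiated once, and the result is integrated over the two
sides of the Cauchy surface. The argument also removes the hypothesis that
the hamiltonian vector fields be projectable.
\end{abstract}

\section{Introduction}

Two ways of writing a Poisson bracket for classical fields without splitting
space-time into space and time have coexisted for half a century. One descends
from the work of De\,Donder~\cite{DD} and Weyl~\cite{We} and uses only
finite-dimensional geometry. The other, due to Peierls~\cite{Pe} and
De\,Witt~\cite{DW}, measures how one observable responds when another is added
to the action.

In the \emph{multisymplectic formalism}, fields are sections $\phi$ of a
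bundle $P$ over an $n$-dimensional space-time $M$, and the dynamics is encoded
in an $(n+1)$-form $\omega=-d\theta$ on~$P$. An $(n-1)$-form $f$ on $P$ is
called \emph{hamiltonian} if
\begin{equation} \label{eq:HAM}
 i_{X_f}\omega~=~df
\end{equation}
for some vector field $X_f$. The brackets proposed for two such forms are of
the type
\begin{equation} \label{eq:MSB}
 \{f,g\}~=~i_{X_g}i_{X_f}\omega\,+\,d\beta~.
\end{equation}
The original choice~\cite{GoS,Kij} is $\beta=0$, while Forger and
R\"omer~\cite{FHR} obtain the Jacobi identity by taking
\begin{equation} \label{eq:BETA}
 \beta~=~i_{X_g}f\,-\,i_{X_f}g\,-\,i_{X_g}i_{X_f}\theta~.
\end{equation}
In the \emph{functional formalism}, observables are functionals on the space
of solutions, or covariant phase space. Their Peierls\,--\,De\,Witt bracket
is formed with the causal Green function of the linearized equations of motion.

Forger and Salles~\cite[Theorems~5 and~6]{FS} connected the two by means of
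the functionals $\cF_{\Sigma,f}[\phi]=\int_\Sigma\phi^*f$, where $\Sigma$ is a
Cauchy surface. For hamiltonian forms of spatially compact support whose
vector fields are projectable to~$M$, they proved that $\cF_{\Sigma,f}$
generates the variation $\delta_{X_f}\phi$ induced by $X_f$, and that
\begin{equation} \label{eq:MAIN}
 \bigl\{\cF_{\Sigma,f}\,,\,\cF_{\Sigma,g}\bigr\}~=~\cF_{\Sigma,\{f,g\}}~.
\end{equation}

Their proof compares each side of equation~(\ref{eq:MAIN}) with a third
bracket, the one defined by the symplectic form $\Omega$ of covariant phase
space~\cite{KS,CW,Zu}. It therefore has two halves. In the first, flows of
projectable vector fields are used to show that $\delta_{X_f}\phi$ solves the
linearized equations, and this solution is then shown to be hamiltonian with
respect to~$\Omega$. Comparisons of this kind go back to Kijowski and
Szczyrba~\cite{KS}; for forms of other degrees, see H\'elein and
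Kouneiher~\cite{HK} and the recent work of de~Le\'on, Maceda, Gaset and
Izquierdo-L\'opez~\cite{LMGI}. The second half, which is where the Green
function enters, is quoted from Forger and Romero~\cite{FR}: the bracket
defined by $\Omega$ is the Peierls\,--\,De\,Witt bracket. Other proofs and
extensions of that equivalence can be found in~\cite{BHS,Kh,HW,BEFK}.

Our purpose is to show that the third bracket can be left out, so that one
short calculation replaces both halves. Write the equations of motion as
$\mathscr{D}[\phi]=0$. Pulled back by an \emph{arbitrary} section,
equation~(\ref{eq:HAM}) becomes the identity behind Noether's first theorem,
\[
 d(\phi^*f)~=~-\,\bigl\langle\mathscr{D}[\phi]\,,\,\delta_{X_f}\phi\bigr\rangle~.
\]
It says that a weak external source $\alpha$ produces the charge
$\cF_{\Sigma,f}$ with density $-\langle\alpha,\delta_{X_f}\phi\rangle$.
The retarded response of the charge is thus the integral of this density over
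the past of~$\Sigma$, and the advanced response is minus its integral over the
future. Their difference is the integral over~$M$, and this is precisely the
statement that the charge generates $\delta_{X_f}\phi$ in the sense of Peierls.

The resulting proof of equation~(\ref{eq:MAIN}) uses only Cartan's formula
and Stokes' theorem. It does not involve $\Omega$, its independence of the
Cauchy surface, its non-degeneracy or its relation to the Green function.
Nor do we need to know beforehand that $\delta_{X_f}\phi$ solves the linearized
equations. Since the flow of $X_f$ never appears, projectability can be
dropped, and the theorems extend to the exceptional hamiltonian forms
excluded in~\cite{FS}.

The ingredients, taken separately, are classical. Linearizing Noether's
identity~\cite{No} is a standard step in the theory of conservation
laws~\cite{Ol,AB}. Applying Stokes' theorem to retarded and advanced solutions
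on opposite sides of $\Sigma$ is the usual way to derive Green's formula for
the Cauchy problem~\cite{Di,Wa}, and it is used with the symplectic current
in~\cite{FR}. That the Peierls bracket gives direct access to Noether's
theorem is also known. The closest argument we are aware of is that of
Hollands, Ishibashi and Marolf~\cite{HIM} for asymptotic symmetries in gravity;
see also~\cite{DF}. There one cuts off the symmetry in time, computes the
resulting change of the action and identifies it with the charge. Here the
roles are reversed: the source is an arbitrary test section and the charge is
the quantity being measured. Consequently, there is no cutoff to choose and
no perturbed solution to construct or identify. Our contribution is this
arrangement of the argument, together with the removal of the projectability
hypothesis.

The paper is organized as follows. Section~2 fixes the notation for variations
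and local functionals, and Section~3 that for the equations of motion.
Section~4 recalls the definition of the Peierls\,--\,De\,Witt bracket and
proves the two theorems, including the symplectic characterization of
$\delta_{X_f}\phi$ given in~\cite{FS}. Section~5 contains some final comments.
No result of~\cite{FS} or~\cite{FR} is used in the proofs.

\section{Variations and local functionals}

All manifolds, maps and sections are smooth. Space-time $M$ is a connected,
oriented, globally hyperbolic Lorentz manifold of dimension~$n$, and
$J^\pm(K)$ denotes the causal future and past of a subset~$K$. A closed set is
\emph{spatially compact} if it lies in $J^+(K)\cup J^-(K)$ for some
compact~$K$. We fix a Cauchy surface $\Sigma$ and use the following textbook
facts~\cite[Chapter~14]{ON}, \cite[Appendix~A.5]{BGP}. The sets
$M^\pm=J^\pm(\Sigma)$ cover $M$ and meet exactly in their common
boundary~$\Sigma$, and for compact $K$ and $K'$,
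\begin{equation} \label{eq:COMPACT}
 J^+(K)\cap M^-~,\quad J^-(K)\cap M^+~,\quad J^+(K)\cap J^-(K')
 \qquad\mbox{are compact}~.
\end{equation}
In particular, a spatially compact set meets $\Sigma$ in a compact set.
We orient $\Sigma$ as the boundary of~$M^-$.

Let $\rho:P\to M$ be a fiber bundle and $\phi$ a section. A \emph{variation}
of $\phi$ is a section $v$ of $V_\phi=\phi^*(\mathrm{Ver}\,P)$. A
\emph{source} is a section $\alpha$ of
$V_\phi^\circledast=V_\phi^*\otimes\bigwedge^nT^*M$, so the pairing
$\langle\alpha,v\rangle$ is an $n$-form on~$M$. Every variation is the
derivative at $\lambda=0$ of a family of sections $\phi_\lambda$ with
$\phi_0=\phi$. Indeed, one may take $\phi_\lambda=\exp(\lambda v)$, where
$\exp$ is the exponential map of the fibers for the metrics induced by a
complete riemannian metric on~$P$.

Contraction is a pointwise operation, so $\phi^*(i_w\eta)$ makes sense for
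any form $\eta$ on $P$ and any vector field $w$ \emph{along}~$\phi$. For a
vector field $X$ on~$P$, we define the variation
\begin{equation} \label{eq:DELTA}
 \delta_X\phi~=~X\circ\phi\,-\,T\phi(\xi)~,
 \qquad\mbox{where}\quad \xi=T\rho\,(X\circ\phi)~.
\end{equation}
If $X$ is projectable, then $\xi$ is its projection to $M$ and this is the
variation considered in~\cite{FS}. By the definition of the pull-back,
\begin{equation} \label{eq:SPLIT}
 \phi^*(i_{\delta_X\phi}\,\eta)~=~\phi^*(i_X\eta)\,-\,i_\xi(\phi^*\eta)~.
\end{equation}

If the family $\phi_\lambda$ has derivative $v$ at $\lambda=0$, then
\begin{equation} \label{eq:CARTAN}
 j_\eta(v)~:=~\frac{d}{d\lambda}\,\phi_\lambda^*\eta\,\Big|_{\lambda=0}
 ~=~\phi^*(i_v\,d\eta)\,+\,d\,\phi^*(i_v\eta)~.
\end{equation}
This is Cartan's formula for the vector field $\partial/\partial\lambda$ on
$\mathbb{R}\times M$, applied to the pull-back of $\eta$ under
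$(\lambda,x)\mapsto\phi_\lambda(x)$ and restricted to $\lambda=0$. It shows
that $j_\eta(v)$ is linear in $v$ and vanishes outside $\supp v$.

By the \emph{support} of a form or vector field on $P$ we always mean its base
support, that is, the closure of the projection to $M$ of the set where it is
non-zero.

\begin{dfn} \label{def:LOCAL}
 The \textbf{local functional} determined by\/ $\Sigma$ and an\/ $(n-1)$-form
 $f$ on\/ $P$ of spatially compact support is
 \[
  \cF_{\Sigma,f}[\phi]~=~\int_\Sigma\phi^*f~.
 \]
\end{dfn}

\noindent
The integrand is supported in a fixed compact subset of~$\Sigma$, so
equation~(\ref{eq:CARTAN}) and Stokes' theorem give the functional derivative
\begin{equation} \label{eq:DERIV}
 \cF_{\Sigma,f}'[\phi]\cdot v~=~\int_\Sigma j_f(v)~
 =~\int_\Sigma\phi^*(i_v\,df)~.
\end{equation}

\section{Multiphase space and equations of motion}

From now on, $P=\vec{J}^{\circledast}E$ is the ordinary multiphase space of a
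configuration bundle $E$ over~$M$. A hamiltonian is a section $\mathcal{H}$ of
extended multiphase space over~$P$. Pulling back the canonical forms by
$\mathcal{H}$ gives the forms $\theta_{\mathcal{H}}$ and
$\omega_{\mathcal{H}}=-d\theta_{\mathcal{H}}$ on~$P$~\cite{CCI}. These are the
only ones we need, so we omit the subscript. In Darboux coordinates, with
$\mathcal{H}=-H\,d^nx$ and $d^nx_\mu=i_{\partial_\mu}d^nx$, they read
\begin{equation} \label{eq:FORMS}
 \theta~=~p_i^\mu\,dq^i\wedge d^nx_\mu-H\,d^nx~,\qquad
 \omega~=~dq^i\wedge dp_i^\mu\wedge d^nx_\mu+dH\wedge d^nx~.
\end{equation}

The proofs use these expressions for one purpose only: \emph{if a hamiltonian
form $f$ has spatially compact support, then so does $X_f$}. For $n>1$, this
holds because $\omega$ is non-degenerate. Namely, if $i_X\omega=0$ at a point,
the terms containing $dq^i\wedge dp_i^\mu$ force $X$ to be vertical there, and
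the terms containing just one $dq^i$ or $dp_i^\mu$ then force it to vanish.
For $n=1$, every closed subset of $M$ is spatially compact, and $X_f$ may be
any solution of equation~(\ref{eq:HAM}).

The \emph{De\,Donder\,--\,Weyl operator} assigns to each section $\phi$ the
source $\mathscr{D}[\phi]$ given by
\begin{equation} \label{eq:DDW}
 \langle\mathscr{D}[\phi],v\rangle~=~-\,\phi^*(i_v\omega)~.
\end{equation}
By equation~(\ref{eq:CARTAN}), it is the variational derivative of the action
$\int\phi^*\theta$. The equations of motion are $\mathscr{D}[\phi]=0$, and
their solutions form the \emph{covariant phase space}~$\mathscr{S}$.

The \emph{Jacobi operator} $\mathscr{J}_\phi$ is the linearization of
$\mathscr{D}$ at a solution~$\phi$. Thus if $\phi_\lambda$ has derivative $v$
at $\lambda=0$ and $w_\lambda$ is any smooth family of variations
of~$\phi_\lambda$, the product rule and $\mathscr{D}[\phi]=0$ give
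\begin{equation} \label{eq:JACOBI}
 \frac{d}{d\lambda}\,\langle\mathscr{D}[\phi_\lambda],w_\lambda\rangle
 \Big|_{\lambda=0}~=~\langle\mathscr{J}_\phi v,w_0\rangle~.
\end{equation}
The tangent space $T_\phi\mathscr{S}$ is defined as the space of variations
$v$ of spatially compact support with $\mathscr{J}_\phi v=0$.

Being the hessian of the action, $\mathscr{J}_\phi$ is symmetric. This
familiar fact plays no part in the proof of equation~(\ref{eq:MAIN}). We
include it in order to recover the remaining assertions of~\cite[Theorem~5]{FS}.

\begin{lem} \label{lem:SYM}
 If $\phi\in\mathscr{S}$ and $\supp v\cap\supp w$ is compact, then
 $\int_M\langle\mathscr{J}_\phi v,w\rangle
 =\int_M\langle\mathscr{J}_\phi w,v\rangle$.
\end{lem}

\begin{proof}
 Multiplying $v$ and $w$ by a test function equal to $1$ near
 $\supp v\cap\supp w$ changes neither integrand, so we may assume that both
 have compact support. Put $\phi_{s,t}=\exp(sv+tw)$. By
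 equations~(\ref{eq:CARTAN}), (\ref{eq:DDW}) and~(\ref{eq:JACOBI}), the two
 integrals are the two mixed second derivatives at the origin of the smooth
 function $(s,t)\mapsto\int_M(\phi_{s,t}^*\theta-\phi^*\theta)$.
\end{proof}

\section{Poisson brackets on covariant phase space}

\subsection{Green functions and the Peierls\,--\,De\,Witt bracket}

The Peierls\,--\,De\,Witt bracket is defined for systems whose Jacobi operators
have retarded and advanced Green functions. This is the setting
of~\cite{FR,FS}, and it is ours as well. For $\phi\in\mathscr{S}$ and any
source $\alpha$ of compact support, we thus have variations
$G_\phi^\ret\alpha$ and $G_\phi^\adv\alpha$ satisfying
\begin{equation} \label{eq:GREEN}
 \begin{gathered}
  \mathscr{J}_\phi\,G_\phi^\ret\alpha~=~\alpha~
  =~\mathscr{J}_\phi\,G_\phi^\adv\alpha~,\\[1mm]
  \supp G_\phi^\ret\alpha\subset J^+(\supp\alpha)~,\qquad
  \supp G_\phi^\adv\alpha\subset J^-(\supp\alpha)~.
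 \end{gathered}
\end{equation}
The causal Green function is $G_\phi=G_\phi^\ret-G_\phi^\adv$, and the bracket
of two functionals is\footnote{The signs of $\mathscr{J}_\phi$ and $G_\phi$
are chosen so that $\{q,p\}=1$ in mechanics, as in~\cite{FS}.}
\begin{equation} \label{eq:PDW1}
 \{\sF_1,\sF_2\}[\phi]~=~\int_Md^nx\int_Md^ny~
 \frac{\delta\sF_1}{\delta\phi^k}[\phi](x)\;G_\phi^{kl}(x,y)\;
 \frac{\delta\sF_2}{\delta\phi^l}[\phi](y)~.
\end{equation}
For the functionals of Definition~\ref{def:LOCAL}, the derivatives are
distributions of compact support. Performing the integration over $x$ first,
one reads equation~(\ref{eq:PDW1}) as follows.

\begin{dfn} \label{def:PDW}
 The \textbf{functional hamiltonian vector field} of\/ $\sF$ at
 $\phi\in\mathscr{S}$ is the distributional section $\sX_\sF[\phi]$ of\/
 $V_\phi$ such that
 \begin{equation} \label{eq:FHVF}
  \int_M\bigl\langle\alpha,\sX_\sF[\phi]\bigr\rangle~
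  =~-\,\sF'[\phi]\cdot G_\phi\alpha
 \end{equation}
 for all sources $\alpha$ of compact support. When $\sX_{\sF_1}[\phi]$ is
 smooth, the \textbf{Peierls\,--\,De\,Witt bracket} is
 \begin{equation} \label{eq:PDW2}
  \{\sF_1,\sF_2\}[\phi]~=~-\,\sF_2'[\phi]\cdot\sX_{\sF_1}[\phi]~.
 \end{equation}
\end{dfn}

In~\cite{FS}, the bracket is also evaluated by equation~(\ref{eq:PDW2}), and
$\sX_\sF[\phi]$ is described in two ways. One is as the convolution of
$G_\phi$ with $\sF'[\phi]$. This is the same as equation~(\ref{eq:FHVF}),
because $G_\phi$ is antisymmetric: Lemma~\ref{lem:SYM} with
$v=G_\phi^\ret\alpha$ and $w=G_\phi^\adv\alpha'$ shows that $G_\phi^\ret$ and
$G_\phi^\adv$ are transposes of each other. The other is as the element of
$T_\phi\mathscr{S}$ whose contraction with the symplectic form
\begin{equation} \label{eq:OMEGA}
 \Omega_\phi(u,v)~=~\int_\Sigma\phi^*(i_vi_u\omega)
\end{equation}
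is $\sF'[\phi]$. We shall verify both descriptions for $\cF_{\Sigma,f}$, so
their equivalence will not be needed.

\subsection{The main theorems}

The first theorem computes the functional hamiltonian vector field and shows,
in particular, that it is smooth.

\begin{thm} \label{thm:FIELD}
 Let $E$ be a fiber bundle over a globally hyperbolic space-time $M$, let
 $\mathcal{H}$ be a hamiltonian on $P=\vec{J}^{\circledast}E$ with Green
 functions as above, and let $\Sigma$ be a Cauchy surface. If $f$ is a
 hamiltonian $(n-1)$-form on $P$ of spatially compact support, with $X_f$
 projectable or not, then
 \begin{equation} \label{eq:THM1}
  \sX_{\cF_{\Sigma,f}}[\phi]~=~\delta_{X_f}\phi
  \qquad\mbox{for $\phi\in\mathscr{S}$}~.
 \end{equation}
 Moreover, $\delta_{X_f}\phi$ belongs to $T_\phi\mathscr{S}$, and
 $\Omega_\phi(\delta_{X_f}\phi,v)=\cF_{\Sigma,f}'[\phi]\cdot v$ for all
 $v\in T_\phi\mathscr{S}$.
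\end{thm}

\begin{proof}
 For every section $\psi$ of $P$ we have $\psi^*\omega=0$, since $\omega$ has
 degree $n+1$. Hence equations~(\ref{eq:HAM}), (\ref{eq:SPLIT})
 and~(\ref{eq:DDW}) give Noether's identity
 \begin{equation} \label{eq:NOETHER}
  d(\psi^*f)~=~\psi^*(i_{X_f}\omega)~
  =~-\,\bigl\langle\mathscr{D}[\psi],\delta_{X_f}\psi\bigr\rangle~.
 \end{equation}
 Fix $\phi\in\mathscr{S}$ and put $u=\delta_{X_f}\phi$. Setting
 $\psi=\phi_\lambda$ and differentiating at $\lambda=0$, we obtain from
 equation~(\ref{eq:JACOBI}) that
 \begin{equation} \label{eq:KEY}
  d\,j_f(v)~=~-\,\langle\mathscr{J}_\phi v,u\rangle
  \qquad\mbox{for every variation $v$ of $\phi$}~.
 \end{equation}
 Now let $\alpha$ be a source of compact support. By~(\ref{eq:COMPACT})
 and~(\ref{eq:GREEN}), the form $j_f(G_\phi^\ret\alpha)$ has compact support
 on~$M^-$ and the form $j_f(G_\phi^\adv\alpha)$ has compact support on~$M^+$.
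 By equation~(\ref{eq:KEY}), both have exterior derivative
 $-\langle\alpha,u\rangle$. As $\partial M^-=\Sigma=-\partial M^+$, Stokes'
 theorem yields
 \[
  \int_\Sigma j_f(G_\phi^\ret\alpha)~=~-\int_{M^-}\langle\alpha,u\rangle~,
  \qquad
  \int_\Sigma j_f(G_\phi^\adv\alpha)~=~\int_{M^+}\langle\alpha,u\rangle~.
 \]
 Subtracting and using equation~(\ref{eq:DERIV}), we get
 $\,\cF_{\Sigma,f}'[\phi]\cdot G_\phi\alpha=-\int_M\langle\alpha,u\rangle$,
 which is equation~(\ref{eq:THM1}).

 It remains to check the two supplementary statements, which are not used
 below. The support of $u$ is spatially compact because that of $X_f$ is. For
 $v$ of compact support, Lemma~\ref{lem:SYM} and equation~(\ref{eq:KEY}) give
 $\int_M\langle\mathscr{J}_\phi u,v\rangle=-\int_Md\,j_f(v)=0$, so
 $\mathscr{J}_\phi u=0$. Finally, $\phi^*(i_v\omega)=0$ for every
 variation~$v$, so the pointwise identity~(\ref{eq:SPLIT}) with
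 $\eta=i_v\omega$ gives
 $\phi^*(i_vi_u\omega)=\phi^*(i_vi_{X_f}\omega)=\phi^*(i_v\,df)$. Integrating
 over $\Sigma$ gives $\Omega_\phi(u,v)=\cF_{\Sigma,f}'[\phi]\cdot v$.
\end{proof}

The relation between the two brackets now follows by substitution.

\begin{thm} \label{thm:BRACKET}
 Let $E$, $M$, $\mathcal{H}$ and $\Sigma$ be as in Theorem~\ref{thm:FIELD},
 and let $f$ and $g$ be hamiltonian $(n-1)$-forms on $P$ of spatially compact
 support, with $X_f$ and $X_g$ projectable or not. Define $\{f,g\}$ by
 equation~(\ref{eq:MSB}), where $\beta$ is any form of spatially compact
 support, for instance $\beta=0$ or the form~(\ref{eq:BETA}). Then the
 Peierls\,--\,De\,Witt bracket satisfies
 \[
  \bigl\{\cF_{\Sigma,f}\,,\,\cF_{\Sigma,g}\bigr\}~=~\cF_{\Sigma,\{f,g\}}
  \qquad\mbox{on $\mathscr{S}$}~.
 \]
\end{thm}

\begin{proof}
 Let $\phi\in\mathscr{S}$ and $u=\delta_{X_f}\phi$. Noether's
 identity~(\ref{eq:NOETHER}) for $g$ gives $\phi^*dg=0$, so
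 $\phi^*(i_u\,dg)=\phi^*(i_{X_f}dg)$ by equation~(\ref{eq:SPLIT}). Hence
 equations~(\ref{eq:PDW2}), (\ref{eq:THM1}) and~(\ref{eq:DERIV}) yield
 \[
  \bigl\{\cF_{\Sigma,f},\cF_{\Sigma,g}\bigr\}[\phi]~
  =~-\int_\Sigma\phi^*(i_u\,dg)~
  =~-\int_\Sigma\phi^*(i_{X_f}dg)~
  =~\int_\Sigma\phi^*(i_{X_g}i_{X_f}\omega)~.
 \]
 The term $d\beta$ contributes nothing to $\cF_{\Sigma,\{f,g\}}$, by Stokes'
 theorem on~$\Sigma$.
\end{proof}

\begin{rmk}
 Dropping projectability does enlarge the scope of the theorems.
 Non-projectable hamiltonian vector fields are known to occur for a single
 scalar field in two dimensions; see~\cite[Appendix]{Kij}
 and~\cite[Remark~2]{FS}. For an explicit case, let $M$ be the cylinder
 obtained from the Minkowski plane, with null coordinates $x$ and~$y$, by the
 spacelike identification $(x,y)\sim(x+1,y-1)$. Here every closed set is
 spatially compact. The massless field has $H=ab$, where $a=p^y$ and $b=p^x$,
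 so that
 \[
  \omega~=~dq\wedge db\wedge dy-dq\wedge da\wedge dx+d(ab)\wedge dx\wedge dy~.
 \]
 Then equation~(\ref{eq:HAM}) holds for
 \[
  f~=~\tfrac13\,a^3\,dx+a^2b\,dy-a^2\,dq~,\qquad
  X_f~=~-\,2a\,\frac{\partial}{\partial x}-a^2\,\frac{\partial}{\partial q}~,
 \]
 and $X_f$ is not projectable. Writing $\varphi=q\circ\phi$,
 Theorem~\ref{thm:FIELD} says that the charge
 $-\frac23\int_\Sigma(\partial_x\varphi)^3\,dx$ generates the variation
 $\delta\varphi=(\partial_x\varphi)^2$.
\end{rmk}

\section{Conclusions and Outlook}

We have derived the theorems of Forger and Salles from one local formula, the
linearized Noether identity~(\ref{eq:KEY}). This formula also explains why a
bracket defined by Green functions becomes algebraic on the functionals
$\cF_{\Sigma,f}$. The exterior derivative of the varied current $j_f(v)$
depends on $v$ only through $\mathscr{J}_\phi v$, and for a retarded or
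advanced solution this is just the prescribed source. The Green function
therefore cancels without ever being computed.

For each source, the argument requires only that a retarded and an advanced
solution exist, and not that they be unique. This suggests applying it to gauge
theories, where such solutions exist only for conserved sources and are
determined only up to gauge transformations. It would also be interesting to
see whether the brackets of forms of lower degree studied in~\cite{HK,LMGI} can
be obtained from Green functions in an equally direct way. We have not pursued
either question here.

\end{document}
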